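\documentclass[12pt,reqno]{amsart}

\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[arrow,matrix]{xy}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\res}{res}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fp}{\F_p}
\newcommand{\Fc}{\mathfrak{F}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Galois Module Structure]{Galois Module Structure of Galois
Cohomology via a Permutation Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Let $E/F$ be a cyclic extension of prime degree $p$ with group
    $G$, where $F$ contains a primitive $p$th root of unity. Lemire,
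    Min\'a\v{c}, and Swallow decomposed $H^n(G_E,\Fp)$ into cyclic
    $\Fp[G]$-modules of dimensions $1$, $2$, and $p$. We give a short
    proof of their theorem, and of their formulas for partial
    Euler-Poincar\'e characteristics, for all primes at once. From
    the work of Rost and Voevodsky we use only that Galois cohomology
    is spanned by symbols. The exact sequences needed are derived
    from an endomorphism of the lattice $\Z_p\oplus\Z_p[G]$, and the
    decomposition then follows from Nakayama's lemma.
\end{abstract}


\maketitle

\parskip=10pt plus 2pt minus 2pt

Fix a prime $p$ and a field $F$ with a primitive $p$th root of unity
$\xi_p$. Let $E/F$ be a cyclic extension of degree $p$, let
$U=G_E\subset G_F$ be the absolute Galois groups, and put $G=G_F/U$.

The study of $H^1(U,\Fp)$ as a $G$-module goes back to work of
Borevi\v{c} and Faddeev on local fields \cite{Bo}, and Min\'a\v{c}
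and Swallow completed it for arbitrary $F$ \cite{MS}. Lemire,
Min\'a\v{c}, and Swallow then treated $H^n(U,\Fp)$ for every $n$
\cite{LMS}. Their proof takes place in Milnor $K$-theory and has
three inputs: the Bloch-Kato Conjecture, now the theorem of Rost and
Voevodsky; Hilbert~90 for $K_n$; and an exact sequence of Voevodsky
\cite[Prop.~5.2]{Vo1}, which they extend to all $F$ by transfer.
With an induction on the lengths of cyclic submodules they compute
the fixed submodule and its filtration by powers of the augmentation
ideal. A general structure theorem recovers the module from this
filtration, and the summands are identified separately for $p>2$ and
$p=2$. The later papers \cite{LMSS1} and \cite{LMSS2} use the same
inputs and develop the same method.

In this paper we keep only the surjective half of the first input.
Milnor $K$-theory does not appear, and the proof has two steps.
First we observe that every nonzero proper quotient of $\Fp[G]$ is
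the cokernel of an endomorphism of $\Z_p\oplus\Z_p[G]$. Since symbols
lift modulo $p^2$, this gives generators for the cohomology of the
quotient, and from them we read off the image of corestriction and
the kernels of corestriction and restriction. Then we write down a
map from the expected module to $H^n(U,\Fp)$ and check that it is
bijective. The induction on lengths, the computation of the
filtration, and the structure theorem are no longer needed.

Several ingredients have earlier sources. The conclusion of the first
step, Proposition~\ref{pr:exact}, is known. Positselski
\cite[Prop.~2]{Po} proved a more general statement, and the idea of
obtaining it from lifting modulo $p^2$ is his. His argument uses a
homotopy on a four-term exact sequence and an identity of extension
classes involving Bockstein maps; we give a shorter one. Our
Lemma~\ref{le:lattice} is an explicit coflasque resolution in the
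sense of \cite{CTS}. For presentations of modules over cyclic groups
by permutation lattices in general, see \cite{Ka} and \cite{TW}. The
device of passing surjectivity on cohomology to a pullback extension
is used systematically in \cite{DF}. In the second step, the
subspaces $V$ and $W$ and the classes $\lambda(w)$ and $x(v)$ come
from \cite[\S 3]{LMS}. The saving there lies in proving directly that
the chosen classes generate.

\section{Main Theorems}\label{se:main}

For a field $L$ containing $\xi_p$ we abbreviate $H^m(G_L,\Fp)$ to
$H^m(L)$, and we identify $\mu_p$ with $\Fp$ by means of $\xi_p$. The
Kummer class of $f\in L^\times$ is $(f)\in H^1(L)$, and the symbol
$(f_1,\dots,f_m)$ is the cup product of the $(f_i)$. The maps $\res$
and $\cor$ always refer to $E/F$. For a class $\alpha$ over $F$, let
$\ann_m\alpha$ be the kernel of multiplication by $\alpha$ on
$H^m(F)$.

Write $E=F(A)$ with $A^p=a\in F$, and let $\sigma\in G$ send $A$ to
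$\xi_pA$. Fix $n\ge 1$ and set
\begin{equation*}
    M=H^n(E),\qquad C=\cor M,\qquad J=(a)\cdot H^{n-1}(F).
\end{equation*}
The invariants of \cite{LMS} are the following, possibly infinite,
dimensions over $\Fp$:
\begin{gather*}
    d=\dim H^n(F)/C,\qquad e=\dim C,\\
    \Upsilon_1=\dim\frac{\ann_{n-1}(a,\xi_p)}{\ann_{n-1}(a)},\qquad
    \Upsilon_2=\dim\frac{H^{n-1}(F)}{\ann_{n-1}(a,\xi_p)},\\
    y=\begin{cases}
        \dim C/J, & p>2\\
        \dim C/\big((a)\cdot\ann_{n-1}(a,-1)\big), & p=2,
    \end{cases}\\
    z=\begin{cases}
        \dim H^n(F)/\big(C+(\xi_p)\cdot H^{n-1}(F)\big), & p>2\\
        \dim H^n(F)/(C+J), & p=2.
    \end{cases}
\end{gather*}
The results of this section are those of \cite{LMS}, with the same
numbering.

\begin{theorem}\label{th:odd}
    For $p>2$ there is a decomposition of $\Fp[G]$-modules
    \begin{equation*}
        H^n(U,\Fp)=X_1\oplus X_2\oplus Y\oplus Z
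    \end{equation*}
    with these properties:
    \begin{enumerate}
        \item $G$ fixes $X_1$, $\dim X_1=\Upsilon_1$, and
        $X_1\cap\res H^n(F)=0$;
        \item $X_2$ is a direct sum of $\Upsilon_2$ copies of
        $\Fp[G]/(\sigma-1)^2$;
        \item $Y$ is a direct sum of $y$ copies of $\Fp[G]$;
        \item $G$ fixes $Z$, $\dim Z=z$, and $Z\subset\res H^n(F)$;
        \item $Y^G=\res C$;
        \item $\cor(X_1\oplus X_2)=J$;
        \item $e=\Upsilon_1+\Upsilon_2+y$;
        \item $d=\Upsilon_2+z$.
    \end{enumerate}
\end{theorem}

\begin{theorem}\label{th:two}
    For $p=2$ there is a decomposition of $\F_2[G]$-modules
    \begin{equation*}
        H^n(U,\F_2)=X_1\oplus Y\oplus Z
    \end{equation*}
    with these properties:
    \begin{enumerate}
        \item $G$ fixes $X_1$, $\dim X_1=\Upsilon_1$, and
        $X_1\cap\res H^n(F)=0$;
        \item $Y$ is a direct sum of $y$ copies of $\F_2[G]$;
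        \item $G$ fixes $Z$, $\dim Z=z$, and $Z\subset\res H^n(F)$;
        \item $Y^G=\res C$;
        \item $\cor$ maps $X_1$ bijectively onto
        $(a)\cdot\ann_{n-1}(a,-1)$;
        \item $e=\Upsilon_1+y$;
        \item $d=\Upsilon_2+z$.
    \end{enumerate}
\end{theorem}

For the application, let $F(p)$ be the maximal $p$-extension of $F$,
and suppose that $T=\Gal(F(p)/F)$ is finitely generated. The open
subgroups of index $p$ in $T$ are the groups $N=\Gal(F(p)/E)$ with
$E$ as above. For any open subgroup $T'$ of $T$ put
\begin{equation*}
    \chi_n(T')=\sum_{i=0}^n(-1)^i\dim H^i(T',\Fp).
\end{equation*}
Let $\chi_n^{\Fc}(N)$ be the corresponding sum for $N$ in which each
$H^i(N,\Fp)$ is replaced by a maximal free $\Fp[T/N]$-submodule.

\begin{theorem}\label{th:euler}
    With $T$ and $N$ as above, put
    $d_n=\dim H^n(T,\Fp)/\cor H^n(N,\Fp)$.
    \begin{enumerate}[(a)]
        \item $p\chi_n(T)-\chi_n(N)=(-1)^n(p-1)d_n$.
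        \item If $p>2$, or if $p=2$ and $-1$ is a norm from $E$ to
        $F$, then $\chi_n(N)=\chi_n^{\Fc}(N)+(-1)^nd_n$.
    \end{enumerate}
\end{theorem}

\begin{corollary}\label{co:one}
    The equality $\chi_n(N)=p\chi_n(T)$ holds exactly when
    $\cor\colon H^n(N,\Fp)\to H^n(T,\Fp)$ is onto. In the situation
    of part {\rm (b)}, this happens exactly when
    $\chi_n(N)=\chi_n^{\Fc}(N)$.
\end{corollary}

\begin{corollary}\label{co:two}
    Each of the conditions below implies the other two:
    \begin{enumerate}
        \item every open $N$ of index $p$ in $T$ has
        $\chi_n(N)=p\chi_n(T)$;
        \item $\cd T\le n$;
        \item $\chi_n(N')=p\chi_n(T')$ whenever $N'\subset T'$ are
        open in $T$ and $[T':N']=p$.
    \end{enumerate}
\end{corollary}

\section{Bloch-Kato and Lifting Modulo $p^2$}\label{se:bk}

Beyond Kummer theory and the basic cohomology of profinite groups
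\cite{NSW}, we quote one result. It is the surjectivity of the norm
residue map.

\begin{theorem}[{Rost, Voevodsky; see \cite{Vo2}, \cite{HW}}]
\label{th:bk}
    For every field $L$ containing $\xi_p$ and every $m\ge 1$, the
    symbols $(f_1,\dots,f_m)$ span $H^m(L)$.
\end{theorem}

A symbol is the reduction of a product of Kummer classes modulo
$p^2$. Therefore
\begin{equation}\label{eq:lift}
    H^m(G_L,\mu_{p^2}^{\otimes m})\longrightarrow H^m(L)
    \quad\text{is onto.}
\end{equation}
This is also true for $m=0$, where the coefficients are $\Z/p^2\Z$.
For Theorems~\ref{th:odd} and \ref{th:two} we need only
\eqref{eq:lift}, for $L=F,E$ and $m=n-1,n$.

\section{Notation and Lemmas}\label{se:lemmas}

Put $\tau=\sigma-1$ and $\nu=1+\sigma+\dots+\sigma^{p-1}$. In
$\Fp[G]$ we have $\tau^{p-1}=\nu$ and $\tau^p=0$, and on cohomology
with coefficients in $\Fp$ we have
\begin{equation}\label{eq:basic}
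    \res\circ\cor=\tau^{p-1},\qquad \cor\circ\res=0,\qquad
    \cor\circ\,\tau=0.
\end{equation}
For $1\le j\le p$ let $R_j=\Fp[G]/(\tau^j)$, so that $R_1=\Fp$ and
$R_p=\Fp[G]$. Let $\iota\colon R_1\to R_j$ send $1$ to $\tau^{j-1}$,
and let $\pi\colon R_p\to R_j$ be the projection.

Shapiro's lemma identifies $H^m(G_F,R_p)$ with $H^m(E)$. Under this
identification $\iota\colon R_1\to R_p$ induces $\res$, and
$\pi\colon R_p\to R_1$ induces $\cor$. Multiplication by $\sigma$ on
$R_p$ induces $\sigma^{-1}$, so the map induced by $\tau$ has image
$\tau H^m(E)$. Finally, $g\in G_F$ sends $1\in R_2$ to
$1+(a)(g)\tau$. Hence the connecting map of
\begin{equation}\label{eq:R2}
    0\to R_1\xrightarrow{\iota}R_2\to R_1\to 0
\end{equation}
is, up to sign, multiplication by $(a)$.

\begin{lemma}\label{le:lattice}
    Let $P=\Z_p\oplus\Z_p[G]$ and $1\le j<p$. The kernel $K$ of the
    surjection
    \begin{equation*}
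        P\to P/pP=R_1\oplus R_p\xrightarrow{(\iota,\pi)}R_j
    \end{equation*}
    is isomorphic to $P$ as a $\Z_p[G]$-module.
\end{lemma}

\begin{proof}
    The module $P$ has generators $f=(1,0)$ and $g=(0,1)$ and the
    single relation $\tau f=0$. Define an endomorphism $\varphi$ by
    \begin{equation*}
        \varphi(f)=\nu g,\qquad \varphi(g)=f-\tau^{j-1}g.
    \end{equation*}
    Eliminating $f$ identifies its cokernel with
    $\Z_p[G]/(\nu,\tau^j)$, where $f\mapsto\tau^{j-1}$ and
    $g\mapsto 1$. Now $\nu=\tau^{p-1}+pu$, where $u$ has augmentation
    $1$ and so is a unit of the local ring $\Z_p[G]$. Since $j<p$, it
    follows that $(\nu,\tau^j)=(p,\tau^j)$. Thus the cokernel is
    $R_j$ and $\varphi(P)=K$. An endomorphism of a lattice with
    finite cokernel is injective, so $K\simeq P$.
\end{proof}

\begin{proposition}\label{pr:onto}
    For $m\ge 0$ and $1\le j\le p$,
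    \begin{equation*}
        H^m(G_F,R_j)=\iota_*H^m(F)+\pi_*H^m(E).
    \end{equation*}
\end{proposition}

\begin{proof}
    We may assume $j<p$. With $P$ and $K$ as in
    Lemma~\ref{le:lattice} we have $pP\subset K$, and hence a
    commutative diagram of $\Z/p^2\Z$-modules with exact rows:
    \begin{equation*}
    \xymatrix{
        0\ar[r] & K/pK\ar[r]\ar@{=}[d] & P/pK\ar[r]\ar[d]^{p}
        & P/K\ar[r]\ar[d]^{p} & 0\\
        0\ar[r] & K/pK\ar[r]^-{p} & K/p^2K\ar[r] & K/pK\ar[r] & 0.
    }
    \end{equation*}
    Tensor it with $\Theta=\mu_{p^2}^{\otimes m}$. The rows stay
    exact, and the modules killed by $p$ do not change, because
    $\Theta/p\Theta=\Fp$.

    Since $K\simeq\Z_p\oplus\Z_p[G]$, Shapiro's lemma identifies
    \begin{equation*}
        H^m(G_F,K/p^2K\otimes\Theta)\longrightarrow H^m(G_F,K/pK)
    \end{equation*}
    with the direct sum of the surjections \eqref{eq:lift} for $F$
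    and $E$. The connecting map of the lower row therefore vanishes
    on $H^m$. By naturality so does that of the upper row. Thus
    $P/pK\otimes\Theta\to P/K=R_j$ induces a surjection on $H^m$.
    This map factors through $(\iota,\pi)\colon P/pP\to R_j$, and the
    proposition follows.
\end{proof}

\begin{proposition}\label{pr:exact}
    For $m\ge 0$:
    \begin{enumerate}[(a)]
        \item $\cor H^m(E)=\ann_m(a)$;
        \item the kernel of $\cor$ on $H^m(E)$ is
        $\res H^m(F)+\tau H^m(E)$;
        \item the kernel of $\res$ on $H^{m+1}(F)$ is
        $(a)\cdot H^m(F)$.
    \end{enumerate}
\end{proposition}

\begin{proof}
    In each case we must find the image of a map defined on some
    $H^m(G_F,R_j)$. By Proposition~\ref{pr:onto} it is enough to
    compose that map with $\iota_*$ and $\pi_*$.

    (a) By \eqref{eq:R2}, $\ann_m(a)$ is the image of
    $H^m(G_F,R_2)\to H^m(F)$. The two composites are $0$ and $\cor$.

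    (b) By the sequence
    $0\to R_{p-1}\xrightarrow{\tau}R_p\to R_1\to 0$, the kernel is
    the image of $H^m(G_F,R_{p-1})\to H^m(E)$. The two composites are
    $\res$ and the map induced by $\tau\colon R_p\to R_p$.

    (c) The kernel is the image of the connecting map $\delta$ of
    $0\to R_1\to R_p\to R_{p-1}\to 0$. Here $\delta\pi_*=0$. The
    pullback of this sequence along $\iota\colon R_1\to R_{p-1}$ is
    \eqref{eq:R2}, with middle term $\tau^{p-2}R_p\simeq R_2$. So
    $\delta\iota_*$ is multiplication by $\pm(a)$.
\end{proof}

\begin{remark*}
    Proposition~\ref{pr:onto} is trivial for $j=1$ and $j=p$. So for
    $p=2$ no lifting is needed, in agreement with Arason's exact
    sequence \cite{A}, and our proof of Theorem~\ref{th:two} does not
    depend on Theorem~\ref{th:bk}.
\end{remark*}

\section{Proofs of Theorems~\ref{th:odd} and \ref{th:two}}
\label{se:proofs}

We prove the two theorems together. By Proposition~\ref{pr:exact},
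$C=\ann_n(a)$, and $J$ is the kernel of $\res$ on $H^n(F)$. Recall
that $(a,a)=0$ for $p>2$, whereas $(a,a)=(a,-1)=(a,\xi_p)$ for $p=2$.

\emph{Four subspaces.} Choose $V$ and $W$ in $H^{n-1}(F)$ with
\begin{equation*}
    \ann_{n-1}(a,\xi_p)=\ann_{n-1}(a)\oplus V,\qquad
    \ann_{n-1}(a,a)=\ann_{n-1}(a,\xi_p)\oplus W.
\end{equation*}
Then $\dim V=\Upsilon_1$. We have $\dim W=\Upsilon_2$ for $p>2$, and
$W=0$ for $p=2$. Multiplication by $(a)$ maps $V\oplus W$ bijectively
onto $(a)\cdot\ann_{n-1}(a,a)=C\cap J$. This space is $J$ for $p>2$
and $(a)\cdot\ann_{n-1}(a,-1)$ for $p=2$. So we may write
\begin{equation}\label{eq:C}
    C=(a)V\oplus(a)W\oplus B,\qquad \dim B=y,
\end{equation}
and then $C+J=J\oplus B$. We may also write
\begin{equation}\label{eq:H}
    H^n(F)=J\oplus B\oplus(\xi_p)W\oplus D,\qquad \dim D=z,
\end{equation}
and multiplication by $(\xi_p)$ is injective on $W$. For $p=2$ this
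is the definition of $z$. For $p>2$ we have $J\oplus B=C$, and
$(\xi_p)h$ lies in $C$ exactly when $h\in\ann_{n-1}(a,\xi_p)$. Hence
multiplication by $(\xi_p)$ maps $W$ bijectively onto a complement of
$C$ in $C+(\xi_p)H^{n-1}(F)$, as required.

\emph{The map.} Choose an $\Fp$-linear section $s\colon C\to M$ of
$\cor$. By \eqref{eq:basic}, $\tau^{p-1}s(c)=\res c$ for $c\in C$.
For $h\in H^{n-1}(F)$ put $\lambda(h)=(A)\cdot\res h$. From
$\sigma A=\xi_pA$, $N_{E/F}A=(-1)^{p-1}a$, and the projection formula
we get
\begin{equation*}
    \tau\lambda(h)=\res\big((\xi_p)h\big),\qquad
    \cor\lambda(h)=\big((-1)^{p-1}a\big)h.
\end{equation*}
In particular $\tau^2\lambda(h)=0$. For $v\in V$ the class $(\xi_p)v$
lies in $C$, and we put
\begin{equation*}
    x(v)=\lambda(v)-\tau^{p-2}s\big((\xi_p)v\big).
\end{equation*}
Then $\tau x(v)=0$. The subtracted term has corestriction $0$ for
$p>2$ and $(-1)\cdot v$ for $p=2$. Since $W=0$ for $p=2$, we obtain
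for every $p$
\begin{equation}\label{eq:cor}
    \cor x(v)=(a)v,\qquad \cor\lambda(w)=(a)w,\qquad \cor s(b)=b
\end{equation}
whenever $v\in V$, $w\in W$, and $b\in B$.

Let $G$ act trivially on $V$, $W$, $B$, and $D$. The maps $x$,
$\lambda$, $s$, and $\res$ on these four spaces extend to an
$\Fp[G]$-homomorphism
\begin{equation*}
    \Phi\colon V\oplus(R_2\otimes W)\oplus(R_p\otimes B)\oplus D
    \longrightarrow M.
\end{equation*}
On a general fixed element of the source it takes the value
\begin{equation}\label{eq:fixed}
    \Phi(v,\ \tau\otimes w,\ \tau^{p-1}\otimes b,\ t)
    =x(v)+\res\big((\xi_p)w+b+t\big).
\end{equation}

\emph{$\Phi$ is injective.} As $\tau$ is nilpotent, a nonzero kernel
would contain a nonzero fixed element. Suppose then that
\eqref{eq:fixed} vanishes. Applying $\cor$ gives $(a)v=0$, so $v=0$.
Hence $(\xi_p)w+b+t\in J$, and \eqref{eq:H} forces $w=b=t=0$.

\emph{$\Phi$ is surjective.} Let $S$ be its image. By \eqref{eq:C}
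and \eqref{eq:cor}, $\cor S=\cor M$. By \eqref{eq:H} and
\eqref{eq:fixed}, $S$ contains $\res H^n(F)$. So
Proposition~\ref{pr:exact}(b) gives $M=S+\tau M$. Iterating, we find
$M=S+\tau^pM=S$.

\emph{The summands.} Let $X_1$, $X_2$, $Y$, and $Z$ be the images of
the four summands of the source; for $p=2$ we have $X_2=0$. They have
the stated isomorphism types, and $Z=\res D$. By \eqref{eq:cor},
$\cor$ maps $X_1$ bijectively onto
$(a)V=(a)\cdot\ann_{n-1}(a,\xi_p)$. Since $\cor\circ\res=0$, this
gives $X_1\cap\res H^n(F)=0$. Likewise
$\cor(X_1\oplus X_2)=C\cap J$, which is $J$ for $p>2$. Next,
$Y^G=\res B=\res C$. The formulas for $e$ are read from \eqref{eq:C}.
For $p>2$ the formula for $d$ is read from \eqref{eq:H}, because
$C=J\oplus B$. For $p=2$ it follows from
\begin{equation*}
    (C+J)/C\simeq J/(C\cap J)\simeq H^{n-1}(F)/\ann_{n-1}(a,-1).
\end{equation*}
This proves both theorems. \qed

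\begin{remark*}
    The description of the fixed submodule in \cite[\S 1]{LMS} is now
    a consequence. By \eqref{eq:H} and \eqref{eq:fixed},
    $M^G=X_1\oplus\res H^n(F)$, so the sequence
    \begin{equation*}
        H^{n-1}(F)\xrightarrow{(a)\cdot}H^n(F)\xrightarrow{\res}M^G
        \xrightarrow{\cor}(a)\cdot\ann_{n-1}(a,\xi_p)\to 0
    \end{equation*}
    is exact. For $p>2$ we also see that
    \begin{equation*}
        \tau M\cap M^G=X_2^G\oplus Y^G
        =\res\big((\xi_p)H^{n-1}(F)+C\big),
    \end{equation*}
    and that $\tau^{i-1}M\cap M^G=Y^G=\res C$ for $3\le i\le p$.
\end{remark*}

\section{Proofs of Theorem~\ref{th:euler} and
Corollaries~\ref{co:one} and \ref{co:two}}\label{se:euler}

Every element of $F(p)$ is a $p$th power, so $H^i(F(p))=0$ for $i>0$
by Theorem~\ref{th:bk}. By the Hochschild-Serre spectral sequence,
inflation identifies $H^i(T,\Fp)$ with $H^i(F)$ and $H^i(N,\Fp)$ with
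$H^i(E)$. These identifications respect $\cor$ and the action of
$G=T/N$. As $T$ is finitely generated, $H^1(F)$ is finite, and by
Theorem~\ref{th:bk} so is every $H^i(F)$.

\begin{proof}[Proof of Theorem~\ref{th:euler}]
    Put $h_i=\dim H^i(F)$. For $i\ge 1$ let $d_i$ and $y_i$ be the
    invariants $d$ and $y$ in degree $i$, and apply
    section~\ref{se:proofs} in that degree. We have $\dim C=h_i-d_i$,
    and $\dim J=d_{i-1}$ by Proposition~\ref{pr:exact}(a), where
    $d_0=1$. So \eqref{eq:C} and \eqref{eq:H} give
    \begin{equation*}
        \dim V+\dim W+y_i=h_i-d_i,\qquad
        y_i+\dim W+\dim D=h_i-d_{i-1}.
    \end{equation*}
    Adding these and using that $\Phi$ is bijective, we obtain
    \begin{equation*}
        \dim H^i(E)=2h_i-d_i-d_{i-1}+(p-2)y_i.
    \end{equation*}
    If $(a,a)=0$, then $J\subset C$ and
    \begin{equation}\label{eq:y}
        y_i=h_i-d_i-d_{i-1}.
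    \end{equation}
    This covers $p>2$, and for $p=2$ the coefficient of $y_i$ is
    zero. In all cases, therefore,
    \begin{equation}\label{eq:dim}
        \dim H^i(E)=ph_i-(p-1)(d_i+d_{i-1}).
    \end{equation}
    With $d_{-1}=y_0=0$, equations \eqref{eq:y} and \eqref{eq:dim}
    hold for $i=0$ too. The alternating sum of \eqref{eq:dim} over
    $0\le i\le n$ telescopes to (a).

    Under the hypothesis of (b) we have $(a,a)=0$; for $p=2$ this
    follows from $(-1)\in\cor H^1(E)=\ann_1(a)$. So \eqref{eq:y} and
    \eqref{eq:dim} give
    \begin{equation*}
        \dim H^i(E)=py_i+d_i+d_{i-1}.
    \end{equation*}
    A maximal free submodule of $H^i(E)$ is injective, and by
    maximality any complement is killed by $\tau^{p-1}$. Its rank is
    therefore $\dim\tau^{p-1}H^i(E)=y_i$. Taking the alternating sum
    once more gives (b).
\end{proof}

By Theorem~\ref{th:euler}, each condition in Corollary~\ref{co:one}
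says that $d_n=0$. This proves that corollary.

\begin{proof}[Proof of Corollary~\ref{co:two}]
    By Corollary~\ref{co:one} and Proposition~\ref{pr:exact}(a),
    condition (1) says that $(a)\cdot H^n(F)=0$ for all
    $a\in F^\times$. By Theorem~\ref{th:bk} this means
    $H^{n+1}(T,\Fp)=0$, which for a pro-$p$-group is condition (2).
    Clearly (3) implies (1). Finally assume (2), and let $T'$ be open
    in $T$ with fixed field $L$. Then $T'=\Gal(L(p)/L)$ is finitely
    generated and $\cd T'\le n$. The implication from (2) to (1),
    applied to $L$, gives (3).
\end{proof}

\end{document}
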